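# A short proof of the Leslie–Shvydkoy energy balance for density-dependent fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leslie and Shvydkoy proved the energy balance for weak solutions of the density-dependent Navier–Stokes and Euler equations whose density, velocity and pressure have Besov smoothness 1/3. We give a short, elementary proof of both results at full strength. Differentiating the coarse-grained energy along the unmollified velocity and completing a square turns the transport flux into a single integral, cubic in velocity differences. Hölder's inequality bounds this integral without any regularity of the density.

## 1. Introduction

On $\mathbb T^d\times[0,T]$, with $d\ge2$ and constant viscosity $\mu\ge0$, consider

$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)=\mu\Delta u-\nabla p+\rho f,\qquad
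\operatorname{div}u=0 .
$$

We use the notion of weak solution from [LS]. Thus $\rho\in L^\infty_{t,x}$, the field $u\in L^2_{t,x}$ is weakly divergence-free, and the first two equations hold in integrated form up to each time $t\in[0,T]$. We need them only for smooth test functions $\phi,\psi$ independent of time:

$$
\begin{aligned}
\int\rho\,\phi\,dx\,\Big|_0^t&=\int_0^t\!\!\int\rho u\cdot\nabla\phi\,dx\,ds,\\
\int\rho u\cdot\psi\,dx\,\Big|_0^t&=\int_0^t\!\!\int\big(\rho u\otimes u:\nabla\psi+\mu u\cdot\Delta\psi+p\operatorname{div}\psi+\rho f\cdot\psi\big)\,dx\,ds .
\end{aligned}\tag{1}
$$

Write $E(t)=\frac12\int\rho|u|^2(x,t)\,dx$ and $L^rX=L^r(0,T;X)$. Besov spaces are recalled in Section 2.

**Theorem** (Leslie–Shvydkoy). *Let $(\rho,u,p)$ be a weak solution with $0<\underline\rho\le\rho\le\overline\rho<\infty$ and $f\in L^2L^2$. If $\mu>0$, assume $u\in L^2H^1$. Suppose that*

$$
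\rho\in L^aB^{1/3}_{a,\infty},\qquad u\in L^bB^{1/3}_{b,c_0},\qquad p\in L^{b/2}B^{1/3}_{b/2,\infty},\qquad \frac1a+\frac3b=1,\quad 3\le b\le\infty. \tag{2}
$$

*Then for every $t\in[0,T]$ the energy $E(t)$ is finite and*

$$
E(t)-E(0)=-\mu\int_0^t\|\nabla u\|_2^2\,ds+\int_0^t\!\!\int\rho u\cdot f\,dx\,ds. \tag{3}
$$

Terms containing $\mu$ are omitted throughout when $\mu=0$. The statement contains both Theorem 1.1 (Navier–Stokes) and Theorem 1.2 (Euler) of [LS].

### Previous work

For constant density, energy conservation above smoothness $1/3$ was proved by Constantin, E and Titi [CET]. Duchon and Robert [DR] expressed the energy defect through cubic velocity increments. The critical space $L^3B^{1/3}_{3,c_0}$ is due to Cheskidov, Constantin, Friedlander and Shvydkoy [CCFS].

For variable density, [LS] tests the momentum equation with a density-weighted (Favre) average $U$ of the velocity. This average is also standard in compressible turbulence [A, DE]. The transport flux is then a subscale stress contracted with $\nabla U$. To estimate it, [LS] uses:

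- a family of Littlewood–Paley commutator bounds (Proposition 2.1);
- a five-term decomposition of the stress, including a trilinear remainder (Lemma 3.1);
- a frequency decomposition of products (Proposition 2.3), which bounds $\nabla U$ using the Besov regularity of $\rho$.

Later results have different hypotheses. Feireisl, Gwiazda, Świerczewska-Gwiazda and Wiedemann [FGSW] and Chen and Yu [CY] test with the mollified velocity. This allows vacuum and removes the pressure from the global balance, but requires Besov regularity in time or a full derivative of $\rho$.

Nguyen, Nguyen and Tang [NNT1, NNT2] use the Favre average with mollifiers. Their incompressible Euler theorem assumes $\rho\in L^\infty C^{2/3}$ and $p\in L^{3/2}_{t,x}$. Its proof again splits the flux into commutators and estimates $\nabla U$. Inversi and Violini [IV] obtain a Duchon–Robert type formula for bounded solutions with $BV$ density and $BV$ or $BD$ velocity.

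### What is new

The contribution is the proof, which rests on the exact identity (7) below. The identity gives the whole transport flux as one integral containing no subscale stress, no derivative of $U$ and no increment of $\rho$. None of the three steps listed above is needed. The only commutator estimate left is the one-line formula (10), used for the pressure. As a by-product, Section 4 shows that the Besov hypothesis on $\rho$ can be deleted when $\mu>0$ and $b\ge10/3$.

The coarse-grained energy is that of [LS], with a mollifier in place of a frequency cutoff. The kernel $K$ below is the kernel of the DiPerna–Lions commutator [DL], and (10) is a form of the identity in [CET]. Writing a flux as a cubic integral is in the spirit of [DR]. To my knowledge, (7) and the resulting proof are new.

## 2. Notation

Let $\eta\ge0$ be smooth, supported in the unit ball, with integral one. For small $\varepsilon>0$, regard $\eta_\varepsilon=\varepsilon^{-d}\eta(\cdot/\varepsilon)$ as a function on $\mathbb T^d$, and put

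$$
g^\varepsilon=\eta_\varepsilon*g,\qquad \omega_r(g)=\sup_{|h|\le\varepsilon}\|g(\cdot-h)-g\|_r\qquad(1\le r\le\infty).
$$

Convolutions and the norms $\|\cdot\|_r$ are in space only. Constants in $\lesssim$ are independent of $\varepsilon$ and $t$. Since $\int\eta_\varepsilon=1$ and $\int\nabla\eta_\varepsilon=0$, Minkowski's inequality gives

$$
\|g^\varepsilon-g\|_r+\varepsilon\|\nabla g^\varepsilon\|_r\lesssim\omega_r(g). \tag{4}
$$

Let $g_q$, $q\ge-1$, be the Littlewood–Paley blocks of $g$. Then $\|g\|_{B^\sigma_{r,\infty}}=\sup_q2^{q\sigma}\|g_q\|_r$, and $B^\sigma_{r,c_0}$ is the subspace on which $2^{q\sigma}\|g_q\|_r\to0$. We use only the following standard fact about these spaces. For $0<\sigma<1$,

$$
\omega_r(g)\lesssim\varepsilon^\sigma\|g\|_{B^\sigma_{r,\infty}},\qquad\text{and}\qquad \omega_r(g)=o(\varepsilon^\sigma)\ \text{ if } g\in B^\sigma_{r,c_0}. \tag{5}
$$

Indeed, Bernstein's inequality gives $\omega_r(g_q)\lesssim\min(1,2^q\varepsilon)\|g_q\|_r$, so

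$$
\varepsilon^{-\sigma}\omega_r(g)\lesssim\sum_q\min\big\{(2^q\varepsilon)^{-\sigma},(2^q\varepsilon)^{1-\sigma}\big\}\;2^{q\sigma}\|g_q\|_r .
$$

The weights $\min\{\cdots\}$ have uniformly bounded sum, and each tends to zero as $\varepsilon\to0$. This proves (5).

## 3. Proof of the theorem

By (1), $\rho$ is continuous in time as a distribution, so the bounds $\underline\rho\le\rho(t)\le\overline\rho$ hold for every $t$. Define

$$
U=\frac{(\rho u)^\varepsilon}{\rho^\varepsilon},\qquad
e=\frac{|(\rho u)^\varepsilon|^2}{2\rho^\varepsilon},\qquad
E_\varepsilon(t)=\int e\,dx,\qquad
F=\mu\Delta u^\varepsilon-\nabla p^\varepsilon+(\rho f)^\varepsilon .
$$

### Step 1. An exact identity

Testing (1) with $\eta_\varepsilon(x-\cdot)$, componentwise, gives

$$
\partial_t\rho^\varepsilon=-\operatorname{div}(\rho u)^\varepsilon,\qquad
\partial_t(\rho u)^\varepsilon=-\operatorname{div}(\rho u\otimes u)^\varepsilon+F .
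$$

The right-hand sides lie in $L^1L^\infty$. Hence $\rho^\varepsilon\ge\underline\rho$ and $(\rho u)^\varepsilon$ are bounded, smooth in $x$ and absolutely continuous in $t$. So $E_\varepsilon$ is absolutely continuous, and we may differentiate under the integral sign and use the chain rule.

Introduce the material derivative along the *unmollified* velocity, and the associated kernel:

$$
D=\partial_t+u(x)\cdot\nabla_x,\qquad K(x,y)=\nabla\eta_\varepsilon(x-y)\cdot\big(u(x)-u(y)\big).
$$

The two mollified equations become

$$
D\rho^\varepsilon=\int K(x,y)\rho(y)\,dy,\qquad
D(\rho u)^\varepsilon=\int K(x,y)\rho(y)u(y)\,dy+F .
$$

Apply the chain rule and complete the square:

$$
\begin{aligned}
De&=U\cdot D(\rho u)^\varepsilon-\tfrac12|U|^2D\rho^\varepsilon\\
&=\frac12\int K(x,y)\rho(y)\Big(|u(y)|^2-|u(y)-U(x)|^2\Big)\,dy+U\cdot F .
\end{aligned}\tag{6}
$$

Now integrate in $x$. Fubini's theorem applies because $u(t)\in L^3$ for a.e. $t$. Since $\operatorname{div}u=0$, we have both $\int u\cdot\nabla e\,dx=0$ and $\int K(x,y)\,dx=0$. The latter removes the term $|u(y)|^2$ from (6). Thus, for a.e. $t$,

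$$
\boxed{\;E_\varepsilon'=-\Pi+\int U\cdot F\,dx,\qquad
\Pi=\frac12\iint K(x,y)\,\rho(y)\,|u(y)-U(x)|^2\,dy\,dx .\;}\tag{7}
$$

We also have $\int u^\varepsilon\cdot\nabla p^\varepsilon\,dx=0$ and $\int u^\varepsilon\cdot\Delta u^\varepsilon\,dx=-\|\nabla u^\varepsilon\|_2^2$. Therefore

$$
\begin{aligned}
E_\varepsilon'&=-\mu\|\nabla u^\varepsilon\|_2^2+\int U\cdot(\rho f)^\varepsilon\,dx+R_\varepsilon,\\
R_\varepsilon&=-\Pi+\int(U-u^\varepsilon)\cdot(\mu\Delta u^\varepsilon-\nabla p^\varepsilon)\,dx .
\end{aligned}\tag{8}
$$

### Step 2. The remainder

The value $U(x)$ is the mean of $u(x-h)$ with respect to the probability density $\eta_\varepsilon(h)\rho(x-h)/\rho^\varepsilon(x)$. This density is at most $(\overline\rho/\underline\rho)\,\eta_\varepsilon(h)$. By Minkowski's inequality and (4),

$$
\|U-u\|_r+\|U-u^\varepsilon\|_r\lesssim\omega_r(u). \tag{9}
$$

*Transport.* Put $y=x-h$ in (7). By Hölder's inequality and (9),

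$$
|\Pi|\le\frac{\overline\rho}2\int|\nabla\eta_\varepsilon(h)|\,\|u(\cdot-h)-u\|_3\,\|u(\cdot-h)-U\|_3^2\,dh\lesssim\varepsilon^{-1}\omega_3(u)^3 .
$$

*Viscosity.* By (9), (4) and the bound $\omega_2(u)\le\varepsilon\|\nabla u\|_2$,

$$
\|U-u^\varepsilon\|_2\,\|\Delta u^\varepsilon\|_2\lesssim\|\nabla u\|_2\,\omega_2(\nabla u).
$$

*Pressure.* Expanding the right-hand side shows that

$$
\rho^\varepsilon(x)\big(U-u^\varepsilon\big)(x)=\int\eta_\varepsilon(h)\big[\rho(x-h)-\rho(x)\big]\big[u(x-h)-u^\varepsilon(x)\big]\,dh. \tag{10}
$$

Since $\frac1a+\frac1b+\frac2b=1$, Hölder's inequality and (4) give

$$
\int|U-u^\varepsilon|\,|\nabla p^\varepsilon|\,dx\lesssim\varepsilon^{-1}\omega_a(\rho)\,\omega_b(u)\,\omega_{b/2}(p).
$$

Altogether,

$$
|R_\varepsilon|\lesssim\frac{\omega_3(u)^3}{\varepsilon}+\frac{\omega_a(\rho)\,\omega_b(u)\,\omega_{b/2}(p)}{\varepsilon}+\mu\|\nabla u\|_2\,\omega_2(\nabla u). \tag{11}
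$$

### Step 3. The limit $\varepsilon\to0$

Note that $\omega_3(u)\lesssim\omega_b(u)$. By (2), (5) and the continuity of translations in $L^2$, the right-hand side of (11) tends to zero for a.e. $t$. It is bounded by a constant times

$$
\|u\|_{B^{1/3}_{b,\infty}}^3+\|\rho\|_{B^{1/3}_{a,\infty}}\|u\|_{B^{1/3}_{b,\infty}}\|p\|_{B^{1/3}_{b/2,\infty}}+\mu\|\nabla u\|_2^2,
$$

which is integrable in time by Hölder's inequality.

For a.e. $t$ we have $U\to u$ in $L^2$ by (9). Likewise $(\rho f)^\varepsilon\to\rho f$ and, if $\mu>0$, $\nabla u^\varepsilon\to\nabla u$ in $L^2$. The corresponding terms of (8) are bounded by $C\|u\|_2\|f\|_2$ and $\mu\|\nabla u\|_2^2$. Integrating (8) and using dominated convergence, we obtain for every $t\in[0,T]$

$$
E_\varepsilon(t)-E_\varepsilon(0)\longrightarrow-\mu\int_0^t\|\nabla u\|_2^2\,ds+\int_0^t\!\!\int\rho u\cdot f\,dx\,ds. \tag{12}
$$

Finally, fix any $t\in[0,T]$. The Cauchy–Schwarz inequality gives $e\le\frac12(\rho|u|^2)^\varepsilon$, so $E_\varepsilon(t)\le E(t)$. Also $e\to\frac12\rho|u|^2$ a.e. in $x$. By Fatou's lemma, $E_\varepsilon(t)\to E(t)$ in $[0,\infty]$.

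Since $u\in L^2_{t,x}$, the energy is finite at some time. Then (12) shows that it is finite at time $0$, hence at every time, and (12) becomes (3). ∎

## 4. A by-product: rough densities

The regularity of $\rho$ entered only through (10), in the pressure term. Using (9) there instead gives criteria in which the density need only be bounded above and below.

**Corollary.** *The theorem remains true if (2) is replaced by any one of the following.*

1. *$u\in L^3B^{1/3}_{3,c_0}$ and $p\in L^{3/2}B^{2/3}_{3/2,\infty}$.*
2. *$\mu>0$, $u\in L^3B^{1/3}_{3,c_0}$ and $p\in L^2L^2$.*
3. *$\mu>0$, $u\in L^bB^{1/3}_{b,c_0}$ and $p\in L^{b/2}B^{1/3}_{b/2,\infty}$ for some $b\ge10/3$.*

*Proof.* In each case $u\in L^3B^{1/3}_{3,c_0}$ and $p\in L^1_{t,x}$, so only the estimate of the pressure term changes. By (9) and (4), this term is at most a constant times

$$
P_\varepsilon=\varepsilon^{-1}\omega_r(u)\,\omega_{r'}(p),\qquad \frac1r+\frac1{r'}=1 .
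$$

In case 1, take $r=3$. Then $P_\varepsilon\lesssim\varepsilon^{-1/3}\omega_3(u)\,\|p\|_{B^{2/3}_{3/2,\infty}}$.

In case 2, take $r=2$. Then $P_\varepsilon\le\|\nabla u\|_2\,\omega_2(p)$.

In case 3 we may assume $b=10/3$, because $\mathbb T^d\times[0,T]$ has finite measure. Take $r=5/2$. The interpolation inequality $\omega_{5/2}(u)^2\le\omega_2(u)\,\omega_{10/3}(u)$ gives

$$
P_\varepsilon\lesssim\|\nabla u\|_2^{1/2}\,\big(\varepsilon^{-1/3}\omega_{10/3}(u)\big)^{1/2}\,\|p\|_{B^{1/3}_{5/3,\infty}} .
$$

The three factors have majorants in $L^4(0,T)$, $L^{20/3}(0,T)$ and $L^{5/3}(0,T)$, and $\frac14+\frac3{20}+\frac35=1$.

In all three cases $P_\varepsilon\to0$ for a.e. $t$, with an integrable majorant independent of $\varepsilon$. Step 3 now applies unchanged. ∎
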